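\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\rr}{\mathsf r}
\newcommand{\bb}{\mathsf b}
\newcommand{\BB}{\mathbb B}
\newcommand{\St}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\NH}{NH}
\DeclareMathOperator{\wrap}{wrap}
\DeclareMathOperator{\idd}{id}

\title{Annular Khovanov Homology and Colored Augmented Links}
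\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\widetilde L$ be the union of an annular link $L$ with its axis. For every $m\ge1$ we construct an integral spectral sequence from the annular Khovanov homology of $L$ to the reduced Khovanov homology of $\widetilde L$ with the axis colored by $m$. The case $m=1$ lifts a mod $2$ spectral sequence of Yang. We prove that the two homologies are isomorphic as soon as $m$ is at least the wrapping number of $L$, and that this bound is optimal for every wrapping number.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kho00} is a bigraded link invariant whose graded Euler characteristic is the Jones polynomial. Among its relatives are the reduced theory \cite{Kho03}, the reduced colored theory \cite{Kho05}, and the annular theory of Asaeda, Przytycki and Sikora \cite{APS04}. The last one assigns a triply graded group $\AKh(L)$ to a link $L$ in a thickened annulus $A\times I$.

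These theories are tied to Floer homology by spectral sequences \cite{OS05,KM11,Rob13,Xie21}. On the instanton side, the annular invariant is an invariant of an ordinary link. Let $\widetilde L$ be the \emph{augmented link}, the union of $L$ with a meridian of the solid torus $A\times I$, which we call the \emph{axis}. Xie \cite{Xie21} showed that the annular instanton homology of $L$ is isomorphic to the reduced singular instanton homology of $\widetilde L$. Yang \cite{Yang} found a weaker statement on the Khovanov side: over $\Z/2\Z$ there is a spectral sequence from $\AKh(L)$ to $\Khr(\widetilde L)$, with the base point on the axis. Yang asked when these two groups are isomorphic.

We show that Xie's isomorphism has a counterpart in Khovanov homology, provided that the axis is colored. Throughout, $\kk$ denotes $\Z$ or a field.

\begin{defn}
Let $L$ be an oriented annular link. Its \emph{$m$-augmentation} $\Lambda_m(L)$ is the $(m,m)$-tangle formed by $L$ and $m$ parallel strands running through the hole of the annulus. In the Bar-Natan complex of $\Lambda_m(L)$, remove the circles by delooping, replace the identity tangle by $\kk$, and replace all other flat tangles and all dots by zero. The homology of the result is denoted by $\Khr_m(\widetilde L;\kk)$.
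\end{defn}

This is Khovanov's reduced colored homology \cite{Kho05}, with the axis colored by $m$ and $L$ uncolored. Up to a grading shift, $\Khr_1(\widetilde L)=\Khr(\widetilde L)$. We write $i,j,k$ for the homological, quantum and annular gradings of $\AKh(L)$.

\begin{thm}\label{thm:ss}
For every $m\ge1$ there is a spectral sequence with $E_2$ term $\AKh(L;\kk)$ which converges to $\Khr_m(\widetilde L;\kk)$. The group $\AKh^{i,j,k}$ contributes to bidegree $(i+mk,\,j+mk)$. For $r\ge2$, the differential $d_r$ vanishes unless $r=2ms+1$ for an integer $s$, in which case it has degree $(2ms+1,\,2ms,\,-2s)$.
\end{thm}

Yang's theorem is the case $m=1$, $\kk=\Z/2\Z$. For degree reasons the spectral sequence degenerates when $m$ is large compared with the number of crossings of $L$. Our main result is that the number of crossings is irrelevant. Recall that the \emph{wrapping number} $\wrap(L)$ is the least number of points in which $L$ meets a meridian disk.

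\begin{thm}\label{thm:iso}
If $m\ge1$ and $m\ge\wrap(L)$, then the spectral sequence degenerates at $E_2$, and
\[
\Khr_m^{a,b}(\widetilde L;\kk)\cong\bigoplus_k\AKh^{a-mk,\;b-mk,\;k}(L;\kk).
\]
\end{thm}

Torus braids show that no smaller color suffices.

\begin{thm}\label{thm:sharp}
Let $n>m\ge1$ and let $\kk$ be a field. If $n=m+1$, assume that the characteristic of $\kk$ divides $n$. Let $L_N$ be the annular closure of $(\sigma_1\cdots\sigma_{n-1})^{2nN}$. Then for all large $N$,
\[
\dim\Khr_m(\widetilde{L_N};\kk)<\dim\AKh(L_N;\kk).
\]
\end{thm}

Together with the universal coefficient theorem, these results give the following answer to Yang's question in terms of the wrapping number.

\begin{cor}
Let $m,n\ge1$. The groups $\AKh(L;\Z)$ and $\Khr_m(\widetilde L;\Z)$ are isomorphic for all $L$ of wrapping number $n$ if and only if $m\ge n$. Yang's spectral sequence degenerates for all $L$ of wrapping number $n$ if and only if $n=1$.
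\end{cor}

We do not decide one borderline case for field coefficients.

\begin{quest}
Let $n\ge2$, and let $\kk$ be a field whose characteristic does not divide $n$. Can the spectral sequence over $\kk$ fail to degenerate when $\wrap(L)=n$ and $m=n-1$?
\end{quest}

The proof of Theorem \ref{thm:ss} uses Yang's filtration. We replace the matrix computations of \cite{Yang} by functoriality, and we control signs by passing to Akhmechet's equivariant annular theory \cite{Akh23}. The action of annular cobordisms on a cable that we use is in the spirit of \cite{GLW18}. Theorems \ref{thm:iso} and \ref{thm:sharp} use Webster's model of Khovanov homology \cite{Web16,Web17}. In that model the axis is described by a bimodule with one piece for each annular degree. The pieces are glued by the $m$-th power of a dot $y$, and $y^{\wrap(L)}=0$.

In a related framework, Guicardi \cite{Gui26} colors the axis by a Verma module and conjectures that the resulting homology has the same dimension as $\AKh(L)$. Our results concern finite colors, and we do not address that conjecture.

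Section 2 recalls the homology theories involved. Section 3 treats crossingless diagrams, and Section 4 contains the proofs of the three theorems.

\section{Review on Khovanov homology theories}

\subsection{Reduced colored Khovanov homology}

We use Bar-Natan's dotted cobordisms \cite{BN05} over $R=\Z[h]$, for the Frobenius algebra $V=R[x]/(x^2-hx)$ with counit $1\mapsto0$, $x\mapsto1$. The parameter $h$ is needed only in Section 3, and homology with coefficients in $\kk$ always means $h=0$. Homological and quantum shifts are written $[\,\cdot\,]$ and $\{\,\cdot\,\}$.

A tangle cobordism induces a map of Bar-Natan complexes, which is an isotopy invariant up to homotopy and sign \cite{BN05}. A saddle followed by its reverse equals $x+x'-h$, where $x,x'$ are dots at its two feet. It follows that sliding a dot past a crossing changes $x$ into $h-x$ up to homotopy.

Let $1_m$ be the identity $(m,m)$-tangle, and let $x_i$ be the dot on its $i$-th strand. Define $\chi\colon\operatorname{End}(1_m)\to R$ by $\chi(x_i)=0$ for odd $i$ and $\chi(x_i)=h$ for even $i$. If $f$ factors through a flat tangle with a turnback, then $(x_i-x_{i+1})f=0$ for some $i$, so $\chi(f)=0$. Hence there is an additive functor $\varepsilon_m$ which sends $1_m$ to $R$, acts by $\chi$ on its endomorphisms, and kills all other flat tangles without circles. It takes composition of tangles to tensor product. It sends the complex of a positive or negative braid with $w$ crossings to $R\{w\}$ or $R\{-w\}$, respectively.

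Let $D$ be a diagram of $L$ that meets a radial segment, the \emph{seam}, in $n$ points. Draw the $m$ axis strands in a thin strip around the seam: they come in over $D$, turn in the hole, and go back under $D$. At $h=0$ it does not matter which end is the bottom, since $\varepsilon_m$ is then invariant under rotation by $\pi$. We put
\[
C_m(D)=\varepsilon_m\llbracket\Lambda_m(D)\rrbracket .
\]
Here the crossings of $D$ contribute their usual grading shift, and the other $2mn$ crossings together contribute $[-mn]\{-mn\}$. This is the usual oriented normalization shifted by $[-m\ell]\{-3m\ell\}$, where $\ell$ is the linking number of $L$ with the axis. By definition, $\Khr_m(\widetilde L;\kk)=H(C_m(D)\otimes_R\kk)$.

\subsection{Annular Khovanov homology}\label{sec:akh}

We recall the equivariant version \cite{Akh23}. Let $U$ be a crossingless annular diagram, and assign $V$ to each circle. On the nontrivial circles, in their radial order, use alternately the bases $(w_+,w_-)=(1,x)$ and $(w_+,w_-)=(1,x-h)$. There are two conventions, depending on which basis comes first. Give $w_\pm$ annular degree $\pm1$, and give the trivial circles annular degree $0$.

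Dots and saddles do not increase the annular degree. Their degree-preserving parts define a functor $G$, and at $h=0$ the cube formed by $G$ is the complex computing $\AKh$. We need three properties of $G$.
\begin{itemize}
\item The dot on a nontrivial circle acts on $w_+$ and $w_-$ by the scalars $0$ and $h$, in an order that alternates from one circle to the next.
\item The annulus $\mathrm{cup}_j$, which creates the $j$-th and $(j+1)$-th nontrivial circles, sends $1$ to $w_+\otimes w_-+w_-\otimes w_+$.
\item The reverse annulus $\mathrm{cap}_j$ sends $w_\pm\otimes w_\mp$ to $1$ and $w_\pm\otimes w_\pm$ to $0$.
\end{itemize}

\subsection{Webster's model}\label{sec:web}

The algebra $T_N$ of \cite{Web16} is spanned over $\kk$ by diagrams, read upwards, with $N$ red strands that do not cross each other and any number of black strands carrying dots. Let $T_N^b$ be the summand with $b$ black strands. A horizontal slice is a word $\kappa$ in the letters $\rr,\bb$. It gives an idempotent $e_\kappa$, and for a module $M$ we write $M(\kappa)=e_\kappa M$.

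The other generators are the dot $y$, the black crossing $\psi$, and the crossings $\rho$ and $\lambda$ in which a black strand passes a red one to the right and to the left. Their internal degrees are $2,-2,1,1$. The relations are:
\begin{itemize}
\item $y$ and $\psi$ satisfy the nilHecke relations, among them $y_1\psi=\psi y_2-1$;
\item $\rho\lambda=y=\lambda\rho$, and dots slide across red strands;
\item a red strand slides across a black crossing, except that when it starts and ends between the two black strands, passing on the left equals passing on the right minus the identity;
\item $e_\kappa=0$ if $\kappa$ begins with $\bb$.
\end{itemize}
Reflection in a horizontal line is an anti-involution. It turns a left module $M$ into a right module $M^*$. We write $\langle d\rangle$ for the shift raising internal degrees by $d$, and $\cF$ for the exact induction functor that adds a black strand on the far right. Complexes are indexed by Tor-degree.

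We use the following results of Webster \cite[Sections 2 and 4]{Web16}; see also \cite{Web17,LNV,LS25}.

\begin{enumerate}[(W1)]
\item Let $\alpha$ be a word that begins with $\rr$ and has no two adjacent letters $\bb$. The standard module $\Delta_\alpha$ is the quotient of $T_Ne_\alpha$ by the diagrams that pass through a word obtained from $\alpha$ by moving black letters to the left. It has a basis with one dotless diagram for each way of joining $\alpha$ to a word so that no black strand moves to the left of a red one. Any choice of such diagrams with the least number of crossings gives a basis. The algebra is quasi-hereditary: $T_N$ is filtered by standard modules, and $\Delta_\alpha^*\Lo_{T_N}\Delta_{\alpha'}$ is $\kk$ if $\alpha=\alpha'$ and zero otherwise.

\item The cup functor $\cup_i$ is an exact equivalence from $T_{N-2}^{b-1}$-modules to those $T_N^b$-modules that vanish on all words whose $i$-th and $(i+1)$-th red letters are adjacent. It is given by a bimodule, and it commutes with $\cF$ and with the corresponding restriction functor. Its derived left adjoint $\cap_i$ is the derived tensor product with the reflected bimodule. Each space $(\cap_iM)(\kappa)$ is computed by a complex
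\begin{equation}\label{eq:cap}
M(\cdots\rr\bb\rr\cdots)\to M(\cdots\bb\rr\rr\cdots)\oplus M(\cdots\rr\rr\bb\cdots)\to M(\cdots\rr\bb\rr\cdots)
\end{equation}
in degrees $2,1,0$, whose components are $\pm\rho$ and $\pm\lambda$.

\item The crossing functor $\BB_i$ is a derived equivalence, given by a bimodule isomorphic to its own reflection. The unit of adjunction fits into a natural exact triangle $\BB_iM\to M\to\cup_i\cap_iM$.

\item Cups and caps extend to an action of Bar-Natan's $2$-category at $h=0$. The functors $\BB_i$ and $\BB_i^{-1}$ correspond to the complexes of the positive and negative crossings, shifted so that the identity tangle lies in bidegree $(0,0)$. A class of Tor-degree $\delta$ and internal degree $j$ has Khovanov bidegree $(j-\delta,j)$. In particular, $\langle d\rangle$ corresponds to $[d]\{d\}$.
\end{enumerate}

Webster works over a field. The algebras, bimodules and natural transformations above are defined over $\Z$, and the statements carry over: quasi-isomorphisms can be tested over all fields, and identities between maps of free modules can be tested over $\mathbb Q$. This integral form of Webster's comparison is recorded in \cite[footnote following Theorem 1.1]{LS25}. We use it only for the case $\kk=\Z$ of Theorem \ref{thm:iso}.

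Two consequences will be needed. First, by the basis in (W1),
\begin{equation}\label{eq:inj}
\text{every generator $\rho$ acts injectively on a standardly filtered module.}
\end{equation}
Second, the functor of an $(m,m)$-tangle sends the module $\kk=T_m^0$ to a complex whose homology is that of $\varepsilon_m$ applied to the Bar-Natan complex. Indeed, caps kill $\kk$, so by (W4) the first page of the cube filtration is this complex. The filtration level is determined by $j-\delta$, so there are no further differentials and no extension problems.

\section{The unlink case}

Fix $m\ge1$. For a crossingless annular diagram $U$, put $F(U)=H(C_m(U))$, with coefficients in $R$. We identify $F$ with $G$.

A cobordism $\Sigma\subset A\times I$ between crossingless diagrams can be oriented by checkerboard coloring. It induces a cobordism of $m$-augmentations, and hence a map $F(\Sigma)$ defined up to sign. Each circle of $U$ gives a dot operator on $F(U)$, which we always place outside the strip containing the axis. Its position on the circle does not matter, because a passage through the strip meets $2m$ crossings. Consequently $F(\Sigma)$ intertwines any two dots that lie on the same component of $\Sigma$.

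\subsection{Homology groups}

Let $U_p$ consist of $p$ concentric nontrivial circles.

\begin{lem}\label{lem:hopf}
The module $F(U_1)$ is free with basis $w_\pm$ in bidegrees $\pm(m,m+1)$. The dot acts on $w_+$ and $w_-$ by the scalars $0$ and $h$, in some order.
\end{lem}

\begin{proof}
Straighten the axis strands, so that the circle is a belt around them. Resolve one of its two crossings with the last strand. The two resolutions are isotopic to the positive and the negative pure braid with $2m-2$ crossings in which the last strand encircles the others. So $C_m(U_1)$ is equivalent to the cone of a map between two copies of $R$.

Orient the belt so that all crossings are positive. Then the oriented resolution contributes the bidegree $(0,2m-1)$, which our normalization moves to $(-m,-m-1)$. With the opposite orientation the other resolution is the oriented one. It contributes $(0,1-2m)$, which is moved to $(m,m+1)$. As $2m\ne1$, the map is zero.

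Now place a dot on the short arc of the belt beyond the last strand. In one resolution it reaches an end of that strand without meeting a crossing, and in the other it meets exactly one crossing. So its two eigenvalues are $\chi(x_m)$ and $h-\chi(x_m)$. Moving the dot to another arc at most exchanges them.
\end{proof}

\begin{lem}\label{lem:concentric}
Fix the parity of $p$. For one of the two conventions for $G$, there are isomorphisms $F(U_p)\cong G(U_p)$ that commute with the dots, and commute up to sign with each $\mathrm{cup}_j$ and $\mathrm{cap}_j$. An element of quantum degree $j$ and annular degree $k$ corresponds to one of bidegree $(mk,j+mk)$.
\end{lem}

\begin{proof}
Move the circles to different heights, so that $\Lambda_m(U_p)$ becomes a composite of $p$ belts. This gives $F(U_p)\cong F(U_1)^{\otimes p}$, with the stated degrees. The annuli $\mathrm{cap}_j$ and $\mathrm{cup}_j$ now involve only two neighboring belts. Up to an overall sign, they act by fixed maps on the two corresponding factors. The Koszul signs are overall signs as well, because $w_+$ and $w_-$ have homological degrees of the same parity.

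For degree reasons these two maps have the form
\[
w_+\otimes w_-\mapsto b_1,\quad w_-\otimes w_+\mapsto b_2,\quad w_\pm\otimes w_\pm\mapsto0,
\]
\[
1\mapsto c_1\,w_+\otimes w_-+c_2\,w_-\otimes w_+,
\]
with integer coefficients. The zigzag isotopy gives $b_1c_2=b_2c_1=\pm1$. Thus all four numbers are $\pm1$, and $b_1/b_2=c_1/c_2$. If this ratio is $-1$, replace $w_-$ by $-w_-$ on every second circle. The two maps then agree with those of $G$ up to sign.

By Lemma \ref{lem:hopf}, the $j$-th dot acts on the $j$-th factor with eigenvalues $0$ and $h$. Since $\mathrm{cap}_j$ identifies the $j$-th and $(j+1)$-th dots and $b_1,b_2\ne0$, the order of the eigenvalues alternates with $j$. Since caps commute with the dots on the remaining circles, the pattern is the same for $p$ and $p-2$. We choose the convention for $G$ that has this pattern.
\end{proof}

\subsection{Functoriality}

Suppose that $U$ has $p$ nontrivial circles. Let $\beta_U\colon U_p\to U$ be the cobordism consisting of $p$ vertical annuli and one disk for each trivial circle, and let $\delta_U$ be its reverse. For a set $Z$ of trivial circles, let $x^Z$ be the product of their dots. Define
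\[
\Theta_U\colon G(U)\to F(U),\qquad w\otimes x^Z\mapsto x^Z\,F(\beta_U)(w),\qquad w\in G(U_p)=F(U_p).
\]
Isotope the trivial circles into a small disk away from the seam. This shows that $\Theta_U$ is an isomorphism, that it commutes with dots, and that $F(\delta_U)\Theta_U=\pm G(\delta_U)$.

\begin{lem}\label{lem:saddle}
For every saddle $S\colon U\to U'$ we have $F(S)\Theta_U=\pm\Theta_{U'}G(S)$.
\end{lem}

\begin{proof}
Suppose first that $S$ is a merge involving a trivial circle, or splits a trivial circle into two nontrivial ones. Then $S\circ\beta_U$ is isotopic to $\beta_{U'}$ or to $\beta_{U'}\circ\mathrm{cup}_j$, respectively, and the same identities hold for $G$. By Lemma \ref{lem:concentric}, the two maps agree up to one overall sign on the image of $G(\beta_U)$. This image generates $G(U)$ under the dots, and both maps intertwine the dots. So they agree everywhere up to that sign.

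Otherwise $S$ is a split producing a trivial circle, or merges two nontrivial circles. Then $\delta_{U'}\circ S$ is isotopic to $\delta_U$ or to $\mathrm{cap}_j\circ\delta_U$. So the two maps agree up to one overall sign after composition with $F(\delta_{U'})$. Every dot of $U'$ slides along $S$ to a dot of $U$, so the same holds after composition with each $F(\delta_{U'})x^Z$. These maps are jointly injective.
\end{proof}

For a saddle away from the seam, we fix the sign of $F(S)$ by using the actual edge map of the cube of resolutions.

\begin{prop}\label{prop:cube}
For every annular diagram $D$, the commutative cubes obtained by applying $F$ and $G$ to the resolutions of $D$ are isomorphic.
\end{prop}

\begin{proof}
Lemma \ref{lem:saddle} attaches a sign to each edge. Consider the nonzero submodule of $G(U)$ on which every dot acts by $h$. Saddles preserve these submodules. They are injective on them, because a saddle followed by its reverse acts by $x+x'-h=h$. Hence the composite along two edges of a face is never zero.

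Both cubes commute and all modules are free, so the four signs around each face have product $1$. The signs therefore form a coboundary, which we remove by changing the signs of some of the maps $\Theta_U$.
\end{proof}

The parameter $h$ is needed for this argument, since at $h=0$ the composite along a face can vanish.

\section{The spectral sequence}

\subsection{Construction}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
As in \cite{Yang}, filter $C_m(D)\otimes_R\kk$ by the number of $1$-smoothings at the crossings of $D$. For each resolution $U$, the module $F(U)$ is free, so $H(C_m(U)\otimes_R\kk)=F(U)\otimes_R\kk$. By Proposition \ref{prop:cube}, the $E_1$ term is the annular Khovanov complex of $D$ over $\kk$. The bidegrees are given by Lemma \ref{lem:concentric}.

The differential $d_r$ raises $i$ by $r$ and has total bidegree $(1,0)$. The parity of $k$ is constant, so $d_r$ changes $k$ by $-2s$ for an integer $s$. Then $r-2ms=1$, and $j$ increases by $2ms$.
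\end{proof}

\subsection{Degeneration}

We first describe how a strand of the axis passes across a tangle in Webster's model. Let $M$ be a $T_N$-module and let $0\le p\le N$. We define a $T_{N+1}$-module $J_pM$ by inserting a red strand $\mathsf c$ after the first $p$ red strands. Put
\[
(J_pM)(\kappa)=M(\bar\kappa)\langle-a\rangle,
\]
where $\bar\kappa$ is $\kappa$ with $\mathsf c$ deleted, and $a$ is the number of black letters to the left of $\mathsf c$. A crossing $\rho$ with $\mathsf c$ acts as the identity, and a crossing $\lambda$ with $\mathsf c$ acts as the dot. All other generators act as they do on $M$. The relation for moving $\mathsf c$ across a black crossing becomes $y_1\psi=\psi y_2-1$, and the other relations are immediate.

The functors $J_p$ are exact, and insertions at different places commute. The functor $J_0$ is inflation along the quotient map $T_{N+1}\to T_N$. It commutes with cups, caps and crossings on the old strands, as these are defined by the same local diagrams.

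\begin{lem}\label{lem:std}
Up to a shift, $J_p\Delta_\alpha\cong\Delta_{\alpha'}$. Here $\alpha'$ is obtained by inserting $\mathsf c$ immediately before the $(p+1)$-th red letter of $\alpha$, or at the end if $p=N$.
\end{lem}

\begin{proof}
The module $J_p\Delta_\alpha$ vanishes on the words obtained from $\alpha'$ by moving black letters to the left. So the generator of $\Delta_\alpha$ defines a map $\Delta_{\alpha'}\to J_p\Delta_\alpha$. In the basis diagrams of (W1), every crossing with $\mathsf c$ is a crossing $\rho$. The map therefore just erases $\mathsf c$, and it takes a basis to a basis.
\end{proof}

\begin{lem}\label{lem:slide}
For $0\le p<N$ we have $\BB_{p+1}J_{p+1}\cong J_p$.
\end{lem}

\begin{proof}
It suffices to give a natural isomorphism on standardly filtered modules $M$, since we may then take $M$ to be the bimodule $T_N$. Let $\rr$ be the $(p+1)$-th red strand of $M$. A word that is read as $\cdots\mathsf c\,\bb^j\rr\cdots$ in $J_pM$ is read as $\cdots\rr\,\bb^j\mathsf c\cdots$ in $J_{p+1}M$. Define $u\colon J_pM\to J_{p+1}M$ on this word to be the map
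\[
M(\cdots\bb^j\rr\cdots)\to M(\cdots\rr\,\bb^j\cdots)
\]
that moves the $j$ black strands across $\rr$. It has degree zero. It commutes with dots, black crossings and rightward crossings because these slide past one another. It commutes with leftward crossings because $\rho\lambda=y=\lambda\rho$.

The map $u$ is injective by \eqref{eq:inj}, and bijective on the words with $j=0$. These words generate $J_pM$, since crossing $\mathsf c$ to the right acts as the identity. By (W2), the cokernel of $u$ is thus the largest quotient of $J_{p+1}M$ in the image of $\cup_{p+1}$. That is, it equals $\cup_{p+1}H_0(\cap_{p+1}J_{p+1}M)$, and the quotient map is the unit.

In the complex \eqref{eq:cap} for $J_{p+1}M$, the component from $\cdots\rr\bb\mathsf c\cdots$ to $\cdots\rr\mathsf c\bb\cdots$ is an isomorphism. Cancelling it leaves
\[
\pm\rho\colon M(\cdots\bb\rr\cdots)\to M(\cdots\rr\bb\cdots)
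\]
in degrees $1,0$, which is injective by \eqref{eq:inj}. Hence $\cap_{p+1}J_{p+1}M$ has homology only in degree $0$. The triangle in (W3) now identifies $\BB_{p+1}J_{p+1}M$ with $J_pM$.
\end{proof}

From now on, let $L$ be the closure of an $(n,n)$-tangle $\tau$ with $n\ge1$, and let $m\ge0$. Put $T=T_{2n}^n$ and $T'=T_{2n+m}^n$. Let $X$ be the $T$-module given by $n$ nested cups, and let $Y_\tau$ be the result of applying $\tau$ to the left $n$ strands of $X$. Let $J$ be the functor that inserts $m$ adjacent red strands after the first $n$. Then $B=J(T)$ is a $(T',T)$-bimodule, and we define
\[
\Phi_m=B^*\otimes_{T'}B,\qquad K_m(\tau)=X^*\Lo_T\Phi_m\Lo_TY_\tau .
\]
Note that $\Phi_0=T$. We shift $Y_\tau$ so that $K_0(\tau)$ computes $\Kh(L)$ with its usual gradings.

\begin{prop}\label{prop:model}
We have $\Khr_m(\widetilde L;\kk)\cong H(K_m(\tau))\langle mn\rangle$. Over a field, $\dim\Phi_m$ does not depend on $m$.
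\end{prop}

\begin{proof}
Present $\Lambda_m(L)$ as follows. Start with the $m$ axis strands, create the nested cups to their right, and apply $\tau$. Carry the axis to the middle by $mn$ negative crossings, carry it back by $mn$ more, and close with nested caps.

By Lemma \ref{lem:slide}, the part up to the middle sends $\kk$ to $JY_\tau=B\Lo_TY_\tau$. The remaining part is the reflection of the same tangle without $\tau$. By (W2) and (W3), it acts by tensoring with $(JX)^*=X^*\Lo_TB^*$. The module $B$ is standardly filtered by Lemma \ref{lem:std}, so $B^*\Lo_{T'}B=\Phi_m$ by (W1). In $C_m(D)$, each of the $2mn$ crossings contributes $\BB^{-1}\langle1\rangle$, and there is a further shift $\langle-mn\rangle$. This proves the first claim.

By (W1) and Lemma \ref{lem:std} again, $\dim\Phi_m$ is the sum of the squares of the multiplicities of the standard modules in $T$.
\end{proof}

Call the $(n+1)$-th red strand of $T$ the \emph{wall}. Let $a(\kappa)$ be the number of black letters of $\kappa$ to the left of the wall.

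\begin{prop}\label{prop:pres}
The bimodule $\Phi_m$ is the quotient of
\[
\bigoplus_\kappa Te_\kappa\otimes_\kk e_\kappa T\,\langle-2m\,a(\kappa)\rangle
\]
by the following relations. If $s$ is a generator other than a crossing with the wall, then $ts\otimes t'=t\otimes st'$. If $\rho,\lambda$ are crossings with the wall, and $y$ is the dot on the strand that crosses, then
\begin{equation}\label{eq:glue}
t\otimes\rho t'=t\rho y^m\otimes t',\qquad t\lambda\otimes t'=t\otimes y^m\lambda t' .
\end{equation}
\end{prop}

\begin{proof}
By definition, $B^*\otimes_{T'}B$ has one summand $Te_{\bar\kappa}\otimes e_{\bar\kappa}T$ for each word $\kappa$ of $T'$, and one family of relations for each generator of $T'$. Write $t\otimes_\kappa t'$ for the elements of this summand.

Let $\kappa_2$ be obtained from $\kappa_1$ by moving a black letter to the right across an axis strand. On $B$ this crossing acts by $1$ and its reverse by $y$. On $B^*$ the two roles are exchanged. Given the relation for dots, both crossings yield the same relation
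\[
t\otimes_{\kappa_2}t'=ty\otimes_{\kappa_1}t' .
\]
We use it to eliminate all words with a black letter between the first axis strand and the wall. Each such letter is moved to the left of the axis, and acquires one dot for each axis strand that it passes.

Two black strands in the same region acquire the same number of dots, and $y_1y_2$ commutes with $\psi$. So the relations for generators that do not cross the wall reduce to the stated ones. A strand about to cross the wall acquires $m$ dots, which gives \eqref{eq:glue}. The shifts come from the definition of $J$.
\end{proof}

The next lemma extends the familiar nilpotency of dots in cyclotomic nilHecke algebras \cite{HL10}.

\begin{lem}\label{lem:nil}
In $T$, the dot on any black strand to the left of the wall satisfies $y^n=0$.
\end{lem}

\begin{proof}
Rightward crossings commute with dots and act injectively on $T$, by \eqref{eq:inj}. So we may assume that all black strands to the left of the wall lie between the $n$-th red strand and the wall. Then $y_1^n$ equals the diagram that pulls the first black strand across $n$ red strands and back, which is zero. In the nilHecke algebra, $y_{j+1}$ is conjugate to $y_j$ by the transposition $1\pm(y_j-y_{j+1})\psi_j$. Hence $y_j^n=0$ for all these strands.
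\end{proof}

Let $\Psi_a$ be the bimodule with the presentation of Proposition \ref{prop:pres}, using only the words with $a(\kappa)=a$, omitting the shift, and replacing \eqref{eq:glue} by $t\otimes\rho t'=0=t\lambda\otimes t'$. Put
\[
H_a(\tau)=H(X^*\Lo_T\Psi_a\Lo_TY_\tau).
\]
Neither $\Psi_a$ nor $H_a(\tau)$ depends on $m$.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
If $\wrap(L)=0$, then $\Lambda_m(L)$ is the split union of $1_m$ and $L$, and the statement is clear. Otherwise take $n=\wrap(L)$.

For $m\ge n$, the right-hand sides of \eqref{eq:glue} vanish by Lemma \ref{lem:nil}. No remaining relation mixes different values of $a(\kappa)$, so
\begin{equation}\label{eq:split}
\Phi_m\cong\bigoplus_{a=0}^n\Psi_a\langle-2ma\rangle\qquad(m\ge n).
\end{equation}
By Proposition \ref{prop:model},
\begin{equation}\label{eq:sum}
\Khr_m(\widetilde L;\kk)\cong\bigoplus_{a=0}^nH_a(\tau)[m(n-2a)]\{m(n-2a)\}\qquad(m\ge n).
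\end{equation}
In particular, each $H_a(\tau)$ is finitely generated.

Now take $m$ very large. The summands of \eqref{eq:sum} then lie in widely separated homological degrees. So do the annular summands of the $E_2$ term in Theorem \ref{thm:ss}, and that spectral sequence has neither differentials nor extension problems. Comparing the two descriptions gives
\begin{equation}\label{eq:Ha}
H_a(\tau)\cong\AKh^{*,*,\,n-2a}(L;\kk)
\end{equation}
as bigraded modules. This statement does not involve $m$. Substituting it in \eqref{eq:sum} gives the required isomorphism for every $m\ge n$.

It remains to see that the spectral sequence degenerates. Its $E_2$ term and its abutment have the same rank, which settles the case of a field. Over $\Z$, it shows that all differentials have finite image. A nonzero differential would then make the torsion subgroup of the abutment smaller than that of $E_2$, contrary to the isomorphism just proved.
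\end{proof}

\subsection{Torus braids}

In this subsection $\kk$ is a field and $n\ge2$. We show that for $m<n$ the gluing \eqref{eq:glue} is visible in homology.

Let $\Phi_m^{\ge a}\subset\Phi_m$ be the sub-bimodule generated by the words with $a(\kappa)\ge a$. By \eqref{eq:glue}, the quotient $\Phi_m^{\ge a}/\Phi_m^{\ge a+1}$ is a quotient of $\Psi_a\langle-2ma\rangle$. By \eqref{eq:split} and Proposition \ref{prop:model}, we have $\sum_a\dim\Psi_a=\dim\Phi_m$ for every $m$. So these quotient maps are isomorphisms. We obtain a spectral sequence from $\bigoplus_aH_a(\tau)$ to $H(K_m(\tau))$ whose differentials increase $a$. Its first differential includes a map
\[
\partial_m\colon H_0(\tau)\to H_1(\tau),
\]
which lowers the Tor-degree by one. By \eqref{eq:Ha}, Theorem \ref{thm:sharp} will follow if $\partial_m\ne0$.

On the summands with $a(\kappa)=a$, consider the map $t\otimes t'\mapsto t(y_1\cdots y_a)^m\otimes t'$. By Proposition \ref{prop:pres}, these maps define a filtered homomorphism $\Phi_0\to\Phi_m$. It is the identity on $\Psi_0$. On $\Psi_1$ it is multiplication by $y^m$, where $y$ is the dot on the one strand to the left of the wall. Hence
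\begin{equation}\label{eq:dm}
\partial_m=y^m\partial_0 .
\end{equation}

We need two more known results. Put $T[a]=T_n^a\otimes T_n^{n-a}$.

\begin{enumerate}[(W1)]
\setcounter{enumi}{4}
\item (\cite[Section 5]{Web17}.) There is an exact standardization functor $\St$ from $T_n\otimes T_n$-modules to $T_{2n}$-modules. On $T[a]$-modules it is given by a bimodule $S_a$ that is projective on the right. The subquotient $\Psi_a$ of $T$ is $S_a\otimes_{T[a]}S_a^*$, and $S_a^*\Lo_TS_{a'}$ is $T[a]$ for $a=a'$ and zero otherwise. Up to grading shifts, there are natural exact sequences
\begin{equation}\label{eq:coprod}
0\to\St(\cF M\boxtimes M')\to\cF\,\St(M\boxtimes M')\to\St(M\boxtimes\cF M')\to0 .
\end{equation}

\item Let $e\in T$ be the sum of the idempotents of the words $\rr^n\bb^a\rr^n\bb^{n-a}$, and let $P=Te\Lo_{eTe}e(-)$. Then $P$ is the Cooper--Krushkal projector \cite{CK12} on the first $n$ and on the last $n$ strands \cite[Section 4]{Web16}, and this projector is the stable limit of full twists \cite{Roz14}. Thus, let $Y_N$ be obtained from $X$ by applying, through the functors $\BB_i$, $N$ full twists to each group of $n$ strands. Then there are maps $PX\to Y_N$ whose cones have homology only in internal degrees tending to infinity with $N$.
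\end{enumerate}

Twists slide along the cups, so up to a shift $Y_N$ is the object $Y_\tau$ for the braid in Theorem \ref{thm:sharp}. The algebra $T$ has finite global dimension. Therefore, in any bounded range of internal degrees and for large $N$, we may compute $H_a$ and $\partial_m$ with $PX$ in place of $Y_N$. Denote the resulting groups by $H_a(P)$.

\begin{lem}\label{lem:HH}
Let $\Lambda=\kk[y]/(y^n)$. The group $H_0(P)$ is one-dimensional and lies in Tor-degree $2n$. Up to a shift of internal degree, $H_1(P)\cong\HH_*(\Lambda)$ as a $\kk[y]$-module, with $\HH_i$ in Tor-degree $2n-2+i$.
\end{lem}

\begin{proof}
We ignore shifts of internal degree. Let $e_a\in T[a]$ be the idempotent of $(\rr^n\bb^a,\rr^n\bb^{n-a})$. Then $e_aT[a]e_a=\NH_a\otimes\NH_{n-a}$, where $\NH_a$ is the cyclotomic nilHecke algebra of level $n$. Recall that $\NH_a$ is a matrix algebra of size $a!$ over $H^*(\operatorname{Gr}(a,n);\kk)$, and that the simple $\NH_n$-module is the coinvariant algebra of the symmetric group on $n$ letters. Put
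\[
Z_a=S_ae_a=\St(\cF^a\kk\boxtimes\cF^{n-a}\kk),\qquad M_a=Z_a^*\Lo_TX .
\]

By \eqref{eq:coprod}, the module $Te$ is filtered by copies of the $Z_a$, and each $Z_a$ has a finite resolution by summands of $Te$. The first fact shows that $S_a^*\Lo_TPX$ is a complex of summands of copies of $T[a]e_a$. The second shows that applying $e_a$ to this complex gives $M_a$. By (W5),
\[
H_a(P)=H\bigl(M_a^*\Lo_{\NH_a\otimes\NH_{n-a}}M_a\bigr).
\]

Cups commute with restriction, so $X$ vanishes on all words ending in $\bb$. Hence $(\cF M)^*\Lo_TX=0$ for every $M$. Applying \eqref{eq:coprod} $n-a$ times, we find that $M_a$ is the space $X(\rr^n\bb^n\rr^n)$ placed in Tor-degree $n-a$. By naturality, this identification commutes with the dots on the first $a$ black strands. It also commutes with the sum of all dots, which is central in $T$.

As an $\NH_n$-module, $X(\rr^n\bb^n\rr^n)$ is a sum of, say, $c$ copies of the coinvariant algebra. Then $H_0(P)$ has dimension $c^2$ and lies in Tor-degree $2n$. The top annular summand of a braid closure is one-dimensional, so $c=1$ by \eqref{eq:Ha}.

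Finally, $\NH_1\otimes\NH_{n-1}$ is Morita equivalent to $\Lambda\otimes\kk[z]/(z^n)$, where $z$ is the sum of the last $n-1$ dots. Under this equivalence $M_1$ becomes a module of dimension $n!/(n-1)!=n$. It is free over $\Lambda$, because the coinvariant algebra is. Moreover $y+z$ acts on it by zero. After the substitution $z\mapsto-y$ it is therefore the diagonal bimodule $\Lambda$, in Tor-degree $n-1$. The same holds for $M_1^*$, and so $H_1(P)=\operatorname{Tor}^{\Lambda\otimes\Lambda}_*(\Lambda,\Lambda)$ with the stated shift.
\end{proof}

Hochschild homology is expected here, in view of the description of annular Khovanov homology in \cite{AGW15,BPW19}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $N$ large, and let $v$ generate $H_0$. By Lemma \ref{lem:HH}, the class $\partial_0v$ lies in
\[
\HH_1(\Lambda)=\Lambda\,dy\big/(n\,y^{n-1}dy),
\]
where $y$ and $dy$ have internal degree $2$. We claim that it is a nonzero multiple of $dy$.

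Let $w$ be the number of crossings of the braid. A resolution with $i$ one-smoothings has at most $i$ trivial circles. So every generator of the annular complex satisfies
\begin{equation}\label{eq:range}
w+k\le j\le w+k+2i .
\end{equation}
By \eqref{eq:Ha}, the class $v$ has bidegree $(0,w+n)$. For $m=0$ the spectral sequence converges to $\Kh(L_N)$. This vanishes in bidegree $(0,w+n)$, since the only chain generator there is $1^{\otimes n}$, which is not a cycle for $n\ge2$. So $v$ supports a differential into bidegree $(1,w+n)$. By \eqref{eq:range}, the target has $k\ge n-2$, so it lies in $H_1$. Thus $\partial_0v\ne0$.

By homogeneity, $\partial_0v$ is a nonzero multiple of $y^s\,dy$ for some $s\ge0$. The class $1\in\HH_0(\Lambda)$ then has quantum degree $w+n-2-2s$. By \eqref{eq:range} with $k=n-2$, this forces $s=0$, which proves the claim.

By \eqref{eq:dm}, the class $\partial_mv$ is a nonzero multiple of $y^m\,dy$. This is nonzero in $\HH_1(\Lambda)$ if $m\le n-2$. It is also nonzero if $m=n-1$ and $n=0$ in $\kk$. In both cases
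\[
\dim\Khr_m(\widetilde{L_N};\kk)<\sum_a\dim H_a=\dim\AKh(L_N;\kk).\qedhere
\]
\end{proof}

\end{document}
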